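\documentclass[12pt]{article}
\usepackage{amsmath}
\def\C{\mathbf{C}}
\def\Rea{\operatorname{Re}}
\def\Ima{\operatorname{Im}}
\begin{document}
\title{Interlacing of zeros of PT-symmetric eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Bender, Boettcher and Savage conjectured that the complex zeros of
consecutive eigenfunctions of PT-symmetric oscillators interlace.
We prove this for the potential $ix^3$, and more generally for
$-(ix)^N$, $2<N\leq3$: the real parts of the zeros in the lower
half-plane strictly interlace. After a change of the variable which
straightens the contour, the same holds for $2<N\leq4$.
\end{abstract}

\section{A family of homogeneous oscillators}\label{intro}

The subject of this paper is the eigenvalue problem
\begin{equation}\label{bb}
-\psi''-(ix)^N\psi=E\psi,\qquad
\psi(te^{-\pi i/2\pm i\alpha})\to0,\quad t\to+\infty,
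\end{equation}
where $N\geq2$ is real, $\alpha=2\pi/(N+2)$, and the principal branch
of the power is used. It was introduced by Bender and Boettcher \cite{BB}.

When $N=2$, this is the harmonic oscillator. When $N=3$ and $N=4$, the
potentials are $ix^3$ and $-x^4$. For $N<4$ the boundary conditions
amount to $\psi(\pm\infty)=0$.

When $N>2$, the problem is not self-adjoint. Nevertheless its eigenvalues
are positive, by a theorem of Dorey, Dunning and Tateo \cite{DDT}.
We denote them by $E_0<E_1<\ldots$, and the eigenfunctions by $\psi_n$.
The zeros of $\psi_n$ in the half-plane $\Ima x\leq0$ will be called
{\em nodes}. They replace the real zeros of the Hermite functions.

Bender, Boettcher and Savage \cite{BBS} computed zeros of eigenfunctions
for $ix^3$, for a quasi-exactly solvable quartic, and for the limit
$N\to\infty$ of (\ref{bb}). They found that the zeros form arches on which
those of consecutive eigenfunctions alternate, as in Sturm's theorem, and
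conjectured that this pattern is universal. The arch depends on $n$, so a
precise statement requires an ordering. We order the nodes by their
real parts.

Zero-free regions for the eigenfunctions were found by Shin \cite{Shin}.
For cubic oscillators the zeros were counted in \cite{EG0,GM}, and their
asymptotic location for large $n$ was studied in \cite{Trinh,EGS}.
We know of no earlier proof of interlacing for all $n$, for any $N>2$.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em Let $2<N\leq3$. Then $\psi_n$ has exactly $n$
nodes, and they can be numbered $x_{n,1},\ldots,x_{n,n}$ so that}
\begin{equation}\label{inter}
\Rea x_{n+1,k}<\Rea x_{n,k}<\Rea x_{n+1,k+1},\qquad 1\leq k\leq n.
\end{equation}

The map $x\mapsto-i(ix)^{(N+2)/4}$ sends the sector between the two rays
in (\ref{bb}) onto the lower half-plane. In this coordinate we can also
treat $-x^4$.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Let $2<N\leq4$. Then $\psi_n$ has exactly $n$
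nodes, all of them in the sector $|\arg(ix)|<\alpha$. Their images under
$x\mapsto-i(ix)^{(N+2)/4}$, suitably numbered, satisfy (\ref{inter}).}
\vspace{.1in}

We do not prove the conjecture in its universal form. The exponents
$N>4$ and non-homogeneous potentials are not covered, and neither is
(\ref{inter}) in the original coordinate for $N>3$.

The main idea comes from Eremenko and Gabrielov \cite{EG}.
They read off a topological property of solutions at a value of the
parameter where the equation has an extra symmetry. The property then
persists under deformation, because zeros can be lost only when
asymptotic values of a ratio of solutions collide. We apply this to the
covering formed by the zeros of one solution as $E$ varies. For $N=2$
this covering has a mirror symmetry. The equation loses the symmetry
when $N>2$, but the covering keeps it. Comparing each zero with its
mirror partner by the maximum principle, we find in which direction
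the nodes move.

Sections \ref{stokes} and \ref{green} contain the facts which keep the
zeros away from infinity and from certain lines. The symmetry is
described in section \ref{harmonic} and carried over to $N>2$ in
section \ref{deform}. Both theorems are proved in section \ref{motion}.

\section{Stokes multipliers and large zeros}\label{stokes}

Background for this section can be found in \cite{Sibuya},
\cite[Ch.~6]{Olver} and, for non-integer $N$, in \cite{DDT,E,EGh}.
From now on $2\leq N\leq4$, so that $\pi/3\leq\alpha\leq\pi/2$. We put
$$\nu=\pi/\alpha=1+N/2,\qquad\theta=\pi-2\alpha.$$

In the variable $z=ix$ our equation is
\begin{equation}\label{ode}
y''=(z^N+E)y,
\end{equation}
and $\Rea x=\Ima z$. We consider (\ref{ode}) on the Riemann surface of
$\log z$. Solutions and their first derivatives are continuous at $0$.
Let $\ell(s)$ be the ray $\arg z=s$. The boundary conditions are imposed
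on $\ell(\pm\alpha)$.

We use the following primitive of $\sqrt{z^N+E}$, which is continuous
in $N$ up to $N=2$:
$$\Phi=\frac{z^\nu}{\nu}+\frac E2\int_1^zt^{-N/2}dt-
\int_z^\infty\Big(\sqrt{t^N+E}-t^{N/2}-\frac E2t^{-N/2}\Big)dt.$$
The Liouville--Green approximation gives solutions $y_j$,
$-2\leq j\leq1$, entire in $E$ and continuous in $N$, such that
\begin{equation}\label{wkb}
y_j=(z^N+E)^{-1/4}\exp\left((-1)^{j+1}\Phi\right)(1+O(z^{-\nu}))
\end{equation}
uniformly for $|\arg z-j\alpha|\leq5\alpha/4$ and $|z|^\nu\geq K_0(1+|E|)$,
where $K_0$ is a constant. Comparing these asymptotics on $\ell(0)$ and
$\ell(-\alpha)$ we obtain
\begin{equation}\label{CD}
y_1=y_{-1}+Cy_0=Dy_{-1}+Cy_{-2},
\end{equation}
with entire functions $C(E)$ and $D(E)$. The zeros of $C$ are the
eigenvalues. In the language of \cite{EG}, the equalities $C=0$ and $D=0$
mean that the asymptotic value of $y_1/y_0$ on $\ell(\alpha)$ collides
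with that on $\ell(-\alpha)$ and on $\ell(-2\alpha)$, respectively.

Let $N>2$. Our normalization differs from that of Sibuya by factors
$ce^{aE}$, so by \cite[\S4]{E} we have $C=ce^{aE}T(E)$ and
$D=1-T(E)T(e^{-2i\alpha}E)$, where
$$T(E)f(E)=e^{i\alpha/2}f(e^{2i\alpha}E)+e^{-i\alpha/2}f(e^{-2i\alpha}E).$$
Here $T$ and $f$ are real entire functions of order $1/2+1/N<1$, and all
zeros of $f$ are negative. The product expansion of $f$ shows that
$\arg f(e^{2i\alpha}E)$ has positive derivative for $E>0$. Therefore the
zeros $E_n$ of $C$ are simple. For $N=2$ they are also simple, and
$E_n=2n+1$. By Hurwitz's theorem, each $E_n$ is continuous in $N\in[2,4]$.

We are going to study the zeros of
$$y:=y_1\quad\mbox{in the sector}\quad
\Sigma=\{z:-2\alpha<\arg z<\alpha\}.$$
Suppose that $|z|^\nu\geq K_0(1+|E|)$, with $K_0$ large. By (\ref{wkb})
there are no zeros with $-\alpha/4\leq\arg z\leq\alpha$. By (\ref{CD}),
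the other zeros in $\overline\Sigma$ satisfy
\begin{equation}\label{far}
e^{2\Phi}(1+O(z^{-\nu}))=\begin{cases}
-C,&-5\alpha/4\leq\arg z\leq-\alpha/4,\\
-C/D,&-2\alpha\leq\arg z\leq-3\alpha/4.\end{cases}
\end{equation}
In particular, an eigenfunction has no large zeros in $\overline\Sigma$.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em For each $N>2$ there is a constant $K$ with the
following property. Let $\gamma$ be a path in the $E$-plane on which
$CD\neq0$ and
\begin{equation}\label{L}
1+|E|+|\log C|+|\log D|\leq L,
\end{equation}
with continuous branches of the logarithms. Suppose that at some point
of $\gamma$ a zero $z\in\overline\Sigma$ of $y$ satisfies $|z|^\nu\geq KL$.
Then this zero can be continued along the whole of $\gamma$, and it
stays in one of the sectors}
$$V_A=\{|\arg z+3\alpha/2|<1/10\},\qquad V_B=\{|\arg z+\alpha/2|<1/10\}.$$

{\em Proof.} As long as $|z|^\nu\geq KL/2$, we have $\Phi=z^\nu/\nu+O(L)$,
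and (\ref{far}) gives $\Rea z^\nu=O(L)$. The constants here do not depend
on $K$. For large $K$ this places $z$ in $V_A$ or $V_B$. The difference
between the logarithms of the two sides of (\ref{far}) is an integer
multiple of $2\pi i$, so it is constant along $\gamma$. Thus $z^\nu$ changes
by $O(L)$, and $|z|^\nu$ never drops to $KL/2$. This proves the lemma.
\vspace{.1in}

The same argument applies when $(N,E)$ varies in a compact subset of
$[2,4]\times\C$ on which $CD\neq0$, because $\Phi=z^\nu/\nu+O(\log|z|)$
there. So on such a set the large zeros lie in $V_A\cup V_B$, and no zero
can escape to infinity. For the zeros with $\arg z\geq-\alpha$ it is
enough to assume that $C\neq0$.

\section{Lines free of zeros}\label{green}

Our tool here is Hille's Green transform \cite[Ch.~11]{Hille}. Its use to
confine zeros during a deformation goes back to Loeffel and Martin
\cite{LM}. Along any path,
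$$d(\overline yy')=|y'|^2d\overline z+|y|^2(z^N+E)\,dz.$$
Let the path come from infinity in the direction $\alpha$, so that
$\overline yy'$ starts from $0$. Suppose that $d\overline z$ and
$(z^N+E)dz$ stay in a closed half-plane bounded by a line through $0$,
and that on some arc one of them is in the interior. Then $y\neq0$ at the
end of the path. If the path ends at infinity, then $\overline yy'$ does
not tend to $0$.

Put $\varphi=\arg E$. Unless stated otherwise, we go to the origin along
$\ell(\alpha)$ and leave it along $\ell(-s)$. The arguments of
$d\overline z$, $z^Ndz$, $E\,dz$ on these two rays are, modulo $2\pi$,
\begin{equation}\label{args}
\pi-\alpha,\quad\pi-\alpha,\quad\pi+\alpha+\varphi\qquad\mbox{and}\qquad
s,\quad2\pi-(N+1)s,\quad\varphi-s.
\end{equation}

To treat both theorems together, we introduce an angle $\beta$:
$$\beta=\pi/2,\ N\leq3\quad\mbox{for Theorem 1},\qquad
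\beta=\alpha\quad\mbox{for Theorem 2}.$$
In both cases $0\leq2\pi-(N+1)s\leq\alpha$ for $\alpha\leq s\leq\beta$. Let
$$G=\{E:-\pi/2\leq\arg E<\theta\}\cup\{0\}.$$

\noindent
{\bf Lemma 2.} {\em If $2\leq N\leq4$ and $E\in G$, then $y$ has no zeros
on $\partial\Sigma$, and $D(E)\neq0$.}
\vspace{.1in}

{\em Proof.} For $s=2\alpha$ the arguments (\ref{args}) are $\pi-\alpha$,
$\pi+\alpha+\varphi$, $2\alpha$ and $2\pi+\varphi-2\alpha$. Since
$\pi/3\leq\alpha\leq\pi/2$, they belong to $[\pi-\alpha,2\pi-\alpha)$.
So all the differentials lie in an open half-plane. If $D=0$, then $y$
decays on $\ell(-2\alpha)$, which is therefore impossible.
\vspace{.1in}

\noindent
{\bf Lemma 3.} {\em Let $N>2$. Then $y$ has no zeros $z\neq0$ in the
following sets.

(a) For $\varphi=-\pi/2$: the ray $\ell(-\beta)$.

(b) For $\varphi=-\theta$: the ray $\ell(-\alpha)$, and the closed
triangle with vertices $0$ and $|E|^{1/N}e^{\pm i\alpha}$.

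(c) For $\theta\leq\varphi\leq\pi/2$: the ray $\ell(0)$, the sector
$-\beta\leq\arg z\leq-\alpha$, and the set $-\alpha\leq\arg z\leq0$,
$|z|^N\leq\eta|E|$, where $\eta=\eta(N)>0$.

(d) For $\varphi=\theta$: the sector $0\leq\arg z<\alpha$, and the part
$|z|^N\geq|E|$ of $\ell(\alpha)$.

All four statements also hold for $E=0$.}
\vspace{.1in}

{\em Proof.} (a) The arguments (\ref{args}) lie in $[0,\pi]$ if
$\beta=\pi/2$, and in $[\alpha,3\pi/2-\alpha]$ if $\beta=\alpha$.

(b) For the ray, they lie in $[\alpha,\pi+\alpha]$, and $\pi-\alpha$ is an
interior point.

For the triangle, write $z=|E|^{1/N}\zeta$. We claim that
$\Ima\zeta^N\leq\sin2\alpha$ there. This is clear on the two radial sides,
because $N\alpha=2\pi-2\alpha$. At a critical point of $\Ima\zeta^N$ on the
vertical side, $\zeta^{N-1}$ is imaginary, so
$|\Ima\zeta^N|\leq\Rea\zeta=\cos\alpha\leq\sin2\alpha$. The maximum principle
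proves the claim. As $E=-|E|e^{2i\alpha}$, we get $\Ima(z^N+E)\leq0$ in
the triangle. Now go inwards along $\ell(\alpha)$, and then vertically down.
On the first part the arguments are $\pi-\alpha$ and $3\alpha$. On both
parts the differentials lie in the closed left half-plane.

(c) We use the half-plane of arguments $[-\alpha,\pi-\alpha]$. It contains
all of (\ref{args}) for $s=0$ and for $\alpha\leq s\leq\beta$, and $s$ is an
interior point. For $0\leq s\leq\alpha$, the argument $\varphi-s$ lies in
the compact subinterval $[\theta-\alpha,\pi/2]$ of the interior. So
$(z^N+E)dz$ is in the half-plane when $z^N/E$ is small.

(d) We use the same half-plane. Let $\arg z=\alpha-\chi$. If
$\pi/(N+1)\leq\chi\leq\alpha$, take $s=\chi-\alpha$. The last three
arguments in (\ref{args}) become $\chi-\alpha$, $2\pi-\alpha-(N+1)\chi$ and
$\pi-\alpha-\chi$, and they lie in $(-\alpha,\pi-\alpha]$.

If $0<\chi<\pi/(N+1)$, come to $z$ along a line parallel to $\ell(\alpha)$.
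Then $d\overline z$ and $E\,dz$ lie on the boundary of the half-plane, while
$z^Ndz$ has argument $\pi-\alpha-N\chi'$ with $0<\chi'\leq\chi$, an interior
point. Finally, on the part $|z|^N>|E|$ of $\ell(\alpha)$, both
$d\overline z$ and $(z^N+E)dz$ have argument $\pi-\alpha$.

When $E=0$ the term $E\,dz$ is absent, and nothing else changes.
This proves the lemma.
\vspace{.1in}

For $E=0$, the proof of (d) and the absence of zeros on $\ell(-\alpha)$
remain valid for $N=2$. Thus for $2\leq N\leq4$ the set $X$ of zeros of
$y(\cdot,0)$ in $\Sigma$ splits as $X=A\cup B$, where
$$A\subset\{-2\alpha<\arg z<-\beta\},\qquad B\subset\{-\alpha<\arg z<0\}.$$

\section{Case $N=2$}\label{harmonic}

First we label the zeros for all $N$. They are simple. By Lemmas 1 and 2
and the remark after Lemma 1, each zero in $\Sigma$ can be continued inside
$\Sigma$ along any path in
$$\{(N,E):2\leq N\leq4,\ E\in G,\ C(E)\neq0\}.$$
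We use continuation at $E=0$ to identify the sets $X=A\cup B$ for
different $N$.

Let $G^+$ and $G^-$ be the parts of $G$ in the open upper and lower
half-planes. Each $p\in X$ gives holomorphic branches $z_p^\pm$ in $G^\pm$
with $z_p^\pm(0)=p$, and these are all the zeros in $\Sigma$. Put
$I_0=(0,E_0)$ and $I_n=(E_{n-1},E_n)$. Continuation across $I_n$ defines a
permutation $\tau_n$ of $X$:
$$z_p^-=z^+_{\tau_np}\quad\mbox{on}\quad I_n.$$
Evidently $\tau_0$ is the identity, and $\tau_n^{-1}\tau_{n+1}$ is the
monodromy of the branches $z_p^-$ around $E_n$.

For $N=2$ the set $G^+$ is empty, but $y$ is entire, and we use all its
zeros in $\C$. The equation has the additional symmetry
\begin{equation}\label{mirror}
y(z,E)=0\quad\Longleftrightarrow\quad y(-\overline z,\overline E)=0.
\end{equation}
At $E=0$ there are no zeros in the first quadrant, hence none in the
second. So all zeros belong to $\Sigma$ for $E=0$, and by Lemma 2 also for
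$E\in G^-$. We define $z_p^+$ by continuation from $0$ into the first
quadrant of the $E$-plane. Then $\tau_n$ is defined as before.
\vspace{.1in}

\noindent
{\bf Proposition 1.} {\em Let $2\leq N\leq4$. There exist an involution
$\sigma$ of $X$ which exchanges $A$ and $B$, and sets
$B_0\subset B_1\subset\ldots\subset B$, where $B_n$ has $n$ elements,
such that:

(i) $\tau_n\sigma\tau_n=\sigma$;

(ii) $\tau_np=\sigma p$ for $p\in B_n$, while $\tau_nA\subset A$ and
$\tau_n(B\setminus B_n)\subset B$;

(iii) the branches $z_p^-$, $p\in B_n$, extend holomorphically to $E_n$,
and their values there are all the zeros of $y(\cdot,E_n)$ in
$\overline\Sigma$.}
\vspace{.1in}

{\em Proof for $N=2$.} Take $\sigma p=-\overline p$. By (\ref{mirror}),
$z^+_{\sigma p}(\overline E)=-\overline{z_p^-(E)}$, and this gives (i).

A zero $z=it$ on the imaginary axis makes $E$ a Dirichlet eigenvalue of
the harmonic oscillator on $(t,+\infty)$. This is possible only for $E>0$.
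So for non-real $E$ the branches with labels in $A$ lie in the left
half-plane, and those with labels in $B$ in the right one.

For $E\in I_n$, Sturm's theory gives exactly $n$ zeros $it(E)$ on the axis.
They satisfy $t'(E)>0$, because Dirichlet eigenvalues increase when the
interval shrinks. So they move into the right half-plane when $\Ima E$
becomes negative. Let $B_n\subset B$ be their labels in $G^-$. These zeros
are fixed by (\ref{mirror}), and the others do not change sides when $E$
crosses $I_n$. This is (ii).

As $E$ increases to $E_n$, the numbers $t(E)$ increase and stay below
$\sqrt{E}$. So these $n$ zeros tend to the $n$ zeros of the Hermite
function, and they remain on the axis for $E>E_n$. This gives (iii) and
$B_n\subset B_{n+1}$.

\section{Region $2<N\leq4$}\label{deform}

{\em Proof of Proposition 1 for $N>2$.} We keep $\sigma$ and $B_n$ from the
previous section. It is enough to show that $\tau_n$, and the labels of the
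zeros of $y(\cdot,E_n)$, do not depend on $N$.

On $(2,4]$ this follows by continuity. Indeed, the $E_n$ move continuously
and never collide, and the zeros of an eigenfunction can reach neither
$\partial\Sigma$ nor infinity. It remains to compare $N=2$ with nearby $N$.

Fix $n$, and surround the zeros of the $n$-th Hermite function in the
$z$-plane by small disjoint discs. Choose $R$ large, and then $\delta$ and
$\epsilon$ small. We can arrange that, for $2\leq N\leq2+\epsilon$ and $E$
in the disc $U=\{|E-2n-1|\leq\delta\}$:
\begin{itemize}
\item the only zero of $CD$ in $U$ is $E_n$, and it is an interior point;
\item all zeros of $y$ in $\overline\Sigma\cap\{|z|\leq R\}$ are inside the
small discs;
\item $y$ has no zeros on $\partial\Sigma\cap\{|z|\geq R\}$, and
$y(\cdot,E_n)$ has none in $\Sigma\cap\{|z|\geq R\}$.
\end{itemize}
The last property follows from (\ref{far}), because $D(E_n)=1$.

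Take the base point $E_*=2n+1-i\delta\in G^-$. For $N=2$ each small disc
contains one zero $z_p^-(E_*)$, and the labels of these zeros form $B_n$.
The same holds for $N\leq2+\epsilon$, since no zero can cross the boundary
of a small disc. When $E$ moves from $E_*$ to $E_n$ along a segment, these
zeros stay in their discs. They are holomorphic at $E_n$, and the
eigenfunction has no other zeros in $\overline\Sigma$. This proves (iii).

The monodromy $\tau_n^{-1}\tau_{n+1}$ is therefore trivial on $B_n$.
The remaining zeros lie in $\Sigma\cap\{|z|>R\}$. They can be continued
along every path in $U\setminus\{E_n\}$, whether or not it lies in $G$.
So their monodromy can be computed along $\partial U$, and by continuity it
is the same for all $N\in[2,2+\epsilon]$.

Thus $\tau_n^{-1}\tau_{n+1}$ is independent of $N\in[2,4]$ for every $n$.
As $\tau_0$ is the identity, the same is true of $\tau_n$.
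This proves the proposition.
\vspace{.1in}

\noindent
{\bf Proposition 2.} {\em For $2<N\leq4$, the eigenfunction $y(\cdot,E_n)$
has exactly $n$ zeros in $|\arg z|<2\alpha$. They lie in $|\arg z|<\alpha$,
and their set is symmetric with respect to the real line.}
\vspace{.1in}

{\em Proof.} The eigenfunction $y=y_1=y_{-1}$ is real on the positive ray,
and it has $n$ zeros in $\Sigma$. So it suffices to find $n$ zeros in
$|\arg z|<\alpha$. The sides and the vertex of this sector are free of
zeros, by Lemma 2 and symmetry, so we may assume that $N$ is close to $2$.

The small discs centered on the positive imaginary axis then contain
$[n/2]$ zeros which belong to $\Sigma$, and hence have $0<\arg z<\alpha$.
Their conjugates are also zeros. Let $n$ be odd. By (\ref{args}), the
product $y(0)y'(0)$ has argument in $[\pi-\alpha,\pi+\alpha]$, so it is
negative. As $N\to2$, we have $y(0)\to0$, while $y'(0)$ has a non-zero
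limit. So there is one more zero, on the positive ray near the origin.
This proves the proposition.
\vspace{.1in}

Since $2\alpha>\pi/2$, these $n$ zeros are exactly the nodes.

\section{Motion of the nodes}\label{motion}

In this section $N>2$ is fixed. Put
$$q=\pi/(2\beta),\qquad u(z)=\Rea z^q.$$
So $q=1$ for Theorem 1, and $q=(N+2)/4$ for Theorem 2. The function $u$ is
harmonic in $\Sigma$, positive for $|\arg z|<\alpha$, and negative for
$-2\alpha\leq\arg z<-\beta$. In particular, $u<0$ on $A$ and $V_A$, and
$u>0$ on $B$ and $V_B$.

We need the branches $z_p^+$, $p\in B$, in the whole first quadrant. Let
$$W=\{E:\theta\leq\arg E\leq\pi/2,\ |E|\leq r\}\cup\{0\},$$
where $r$ is arbitrary. By Lemma 3(c), and because $y(0,0)\neq0$, there is
$\rho>0$ such that for $E\in W$ all zeros $z\neq0$ with
$-\alpha\leq\arg z\leq0$ lie in
$$\Delta=\{z:|z|>\rho,\ -\alpha<\arg z<0\}.$$
In view of (\ref{far}), the boundary of $\Delta$ remains free of zeros for
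$E$ in a convex neighborhood of $W$ on which $C\neq0$. At $E=0$ the zeros
in $\Delta$ are the points of $B$. We conclude:
\vspace{.1in}

\noindent
{\em ($*$) The branches $z_p^+$, $p\in B$, continue holomorphically to a
neighborhood of $W$, where they are precisely the zeros of $y$ in $\Delta$.}
\vspace{.1in}

Now for $p\in A$ we can define harmonic functions
$$h_p^\pm(E)=u\big(z_p^\pm(E)\big)-u\big(z_{\sigma p}^\mp(\overline E)\big),
\qquad E\in G^\pm.$$

\noindent
{\bf Proposition 3.} {\em $h_p^\pm\leq0$ for every $p\in A$.}
\vspace{.1in}

{\em Proof.} Put
$$M(E)=\max\Big\{0,\ \sup_{p\in A}h_p^\pm(E)\Big\},\qquad E\in G^\pm.$$
We verify the hypotheses of the Phragm\'en--Lindel\"of principle for $M$.
\vspace{.1in}

{\em Growth.} Join $0$ to $E$ by a path in $G^\pm$ on which (\ref{L}) holds.
By Lemma 1, a branch which reaches $|z|^\nu\geq KL$ stays in $V_A$ if its
label is in $A$, and in $V_B$ if its label is in $B$. As $q\leq\nu/2$,
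we obtain
\begin{equation}\label{bound}
u(z_p^\pm)\leq\sqrt{KL},\quad p\in A,\qquad
u(z_p^\pm)\geq-\sqrt{KL},\quad p\in B.
\end{equation}
For $p\in B$ and $E$ near $W$ we have $u(z_p^+)>0$ by ($*$). Lemma 1 also
shows that only finitely many $h_p^\pm$ can be positive near any point of
$\overline G$ where $CD\neq0$.

Each of $C$ and $D$ has the form $ce^{aE}\prod(1-E/e_k)$ with
$\sum|e_k|^{-1}<\infty$. The sets $G^\pm$ are convex and contain no $e_k$,
so $|\arg(1-E/e_k)|\leq\pi$ on them. Choose radii $r\to\infty$ for which
the circle $|E|=r$ is at distance at least $1/r$ from the zeros of $CD$.
Going along the bisector of $G^\pm$ and then along the circle, we can take
$L=O(r\log r)$. So (\ref{bound}) gives
\begin{equation}\label{g1}
M=O\big(\sqrt{r\log r}\big)\quad\mbox{on these circles.}
\end{equation}
Near a zero $e\in\overline G$ of $CD$ we can take $L=O(\log(1/|E-e|))$, so
\begin{equation}\label{g2}
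M=o\big(\log(1/|E-e|)\big),\qquad E\to e.
\end{equation}

{\em Subharmonicity.} Off the real line, $M$ is locally the maximum of
finitely many harmonic functions. Consider an interval $I_n$. By
Proposition 1(ii), $\tau_nA=A\setminus\sigma B_n$. By (i), the branch
$z^+_{\sigma p}$ continues across $I_n$ to $z^-_{\sigma\tau_np}$. So $h_p^-$
continues harmonically to $h^+_{\tau_np}$.

The functions left over on the upper side are $h^+_{\sigma p}$, $p\in B_n$.
They vanish on $I_n$, because $z^+_{\sigma p}=z_p^-$ there. Their positive
parts, extended by zero to the lower side, are subharmonic. So $M$ extends
to a subharmonic function in the interior of $G$ with the points $E_n$
removed.
\vspace{.1in}

{\em Boundary values.} Near $E=0$ we have $M=0$, since $u<0$ on $A$ and
$u>0$ on $B$.

Let $\arg E=-\pi/2$. By Lemma 3(a) and continuation from $0$ along this
ray, the branches $z_p^-$, $p\in A$, stay in $\arg z<-\beta$, where $u<0$.
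Their partners $z^+_{\sigma p}(\overline E)$ lie in $\Delta$, where $u>0$.
So $M=0$ on this ray.

Let $E\to E'$, where $\arg E'=\theta$ and $D(E')\neq0$. Put
$$m=u(|E'|^{1/N}e^{i\alpha})\geq0.$$
For $p\in A$, the branch $z_p^+$ remains bounded, by the proof of Lemma 1.
By ($*$), its limit points are zeros of $y(\cdot,E')$ in
$\overline\Sigma\setminus\Delta$. By Lemma 3(c,d), such a zero either has
$\arg z<-\beta$, or lies on the segment $[0,|E'|^{1/N}e^{i\alpha}]$.
In both cases $u\leq m$.

On the other hand, Lemma 3(b) and continuation from $0$ show that
$z^-_{\sigma p}(\overline{E'})$ lies in $|\arg z|<\alpha$, outside the
triangle. There $u>m$, for both choices of $\beta$. Hence $M(E)\to0$.
\vspace{.1in}

The opening of $G$ is $\pi/2+\theta<\pi$. By (\ref{g2}), the zeros of $CD$
do not affect the maximum principle. So (\ref{g1}) and the
Phragm\'en--Lindel\"of principle give $M=0$. This proves the proposition.
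\vspace{.1in}

{\em Proof of Theorems 1 and 2.} The number and the location of the nodes
are given by Proposition 2.

Let $p\in B_n\subset B_{n+1}$. By Proposition 1, the function $w=(z_p^-)^q$
is holomorphic near $[E_n,E_{n+1}]$. The branch $z_p^-$ is a node of
$\psi_n$ at the left end of this interval, and a node of $\psi_{n+1}$ at
the right end. Just above the interval,
$$h^+_{\sigma p}(E)=\Rea w(E)-\Rea w(\overline E).$$
By Proposition 3, $h^+_{\sigma p}\leq0$ in $G^+$. This function is negative
near $0$, and therefore everywhere in $G^+$. By Hopf's lemma, its derivative
with respect to $\Ima E$ is negative on $I_{n+1}$. That derivative equals
$-2\Ima w'(E)$. So
$$\Ima w(E_n)<\Ima w(E_{n+1}).$$

Let $t_1\leq\ldots\leq t_n$ and $s_1\leq\ldots\leq s_{n+1}$ be the values of
$\Ima z^q$ at the nodes of $\psi_n$ and $\psi_{n+1}$. We have found an
injection from the first set of nodes into the second which strictly
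increases these values. So at least $n-k+1$ of the $s_j$ exceed $t_k$,
that is, $t_k<s_{k+1}$.

The symmetry in Proposition 2 gives $t_k=-t_{n+1-k}$ and $s_k=-s_{n+2-k}$.
The inequality $t_{n+1-k}<s_{n+2-k}$ then becomes $s_k<t_k$. Since
$\Ima z^q=\Rea(-i(ix)^q)$, this proves both theorems.

\end{document}
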